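\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\BW}{\textsc{Bandwidth}}
\newcommand{\VO}{\textsc{Vector Ordering}}
\newcommand{\ISS}{\textsc{Interval Subset Sums}}
\newcommand{\CL}{\textsc{Cut Layout}}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\vi}{\mathrm{vi}}
\newcommand{\NTISP}{\mathrm{NTISP}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\problemdef}[3]{\begin{quote}#1\\ \textbf{Instance:} #2\\ \textbf{Goal:} #3\end{quote}}

\title{Bandwidth Parameterized by Tree-Depth, Vertex Integrity,\\ Twin Cover Number, and Modular-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\BW}, the vertices of a graph must be placed on distinct consecutive integers so that no edge is longer than a given bound.
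Gima, Kim, K\"ohler, Melissinos, and Vasilakis proved that the problem is FPT parameterized by cluster vertex deletion number plus clique number.
They asked for its complexity under vertex integrity, twin cover number, and modular-width, and whether it is in XP parameterized by tree-depth.
We answer these four questions.
{\BW} is NP-complete on trees of tree-depth at most~4 and diameter~9, and on graphs of modular-width at most~11.
Parameterized by twin cover number, it is W[1]-hard and in XP.
Parameterized by vertex integrity it is in XP, and it is non-uniformly FPT \emph{if and only if} nondeterministic computations in linear space and time $2^{\varepsilon L}$, on inputs of length $L$, can be simulated deterministically in time $2^{O(\varepsilon L)}$.
In particular, an FPT algorithm for this parameter, even on trees, would compute discrete logarithms on all elliptic curves over prime fields in subexponential time.
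\end{abstract}

\section{Introduction}

An instance of {\BW} consists of an $n$-vertex graph $G$ and an integer $b$.
The task is to decide whether the vertices can be numbered $1,\dots,n$ so that the numbers of adjacent vertices differ by at most $b$.
The problem is NP-complete~\cite{Papadimitriou}, already on subcubic trees~\cite{GGJK} and on caterpillars of hair length~3~\cite{Monien}.
The trees in these reductions have unbounded diameter, whereas trees of diameter at most~4 admit a polynomial-time algorithm~\cite{Bilinski}.
With $b$ as the parameter, the problem is in XP~\cite{Saxe} and XNLP-complete~\cite{BGNS}.

The search for tractable cases has therefore turned to the structure of $G$.
Fellows et al.~\cite{FLMRS} gave an FPT algorithm for vertex cover number.
It was extended to neighborhood diversity by Bakken~\cite{Bakken}, and to cluster vertex deletion number (cvd) plus clique number by Gima, Kim, K\"ohler, Melissinos, and Vasilakis~\cite{GKKMV}.
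On the negative side, {\BW} is W[1]-hard parameterized by tree-depth~\cite{GHKKO} and by cvd~\cite{GKKMV}.

Three parameters in the hierarchy drawn in~\cite{GKKMV} were left with neither an algorithm nor a lower bound: vertex integrity, twin cover number, and modular-width.
That paper asks about all three, and also asks whether bounded tree-depth suffices for a polynomial-time algorithm.
The question on vertex integrity was recently recorded as open in~\cite{Depian}.
This parameter is the natural candidate for a further FPT result.
A graph of bounded vertex integrity consists of a few special vertices and many copies of a few small components, so it is described by a bounded number of integers.
Such descriptions are the starting point of the known algorithms based on integer programming.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Previously & This paper\\
\midrule
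tree-depth & W[1]-hard~\cite{GHKKO} & NP-complete for value 4, on trees (Theorem~\ref{thm:td})\\
vertex integrity & open & in XP; not FPT unless $(\star)$ (Theorems~\ref{thm:xp}, \ref{thm:vi})\\
twin cover number & open & in XP and W[1]-hard (Theorems~\ref{thm:xp}, \ref{thm:tc})\\
modular-width & open & NP-complete for value 11 (Theorem~\ref{thm:mw})\\
\bottomrule
\end{tabular}
\caption{Our results. The collapse $(\star)$ is stated below.}
\label{tab:results}
\end{table}

\paragraph{Our contribution.}
Table~\ref{tab:results} lists our results.
The main construction shows that laying out a shallow tree is as hard as ordering a list of integer vectors so that all prefix sums are non-negative.
In dimension two this gives NP-completeness on trees of tree-depth at most~4 and diameter~9.
Hence there is no XP algorithm for tree-depth, or for shrub-depth, unless $\mathrm{P}=\mathrm{NP}$.

In higher dimensions the same construction lets trees of bounded vertex integrity simulate Turing machines.
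This leads to an exact characterization.
Let $\NTISP(t,s)$ be the class of languages accepted by a nondeterministic Turing machine in time $O(t)$ and, simultaneously, space $O(s)$.
Writing $L$ for the input length in bits, consider the following statement.
\begin{quote}
$(\star)$\quad There is a constant $c$ such that $\NTISP(2^{\varepsilon L},L)\subseteq\DTIME(2^{c\varepsilon L})$ for every rational $\varepsilon>0$.
\end{quote}
We prove that {\BW} parameterized by vertex integrity is non-uniformly FPT if and only if $(\star)$ holds.

Statement $(\star)$ would be a drastic collapse.
Any search for an $O(L)$-bit witness that can be checked in polynomial time and linear space would take time $O(2^{\delta L})$, for every $\delta>0$.
Discrete logarithms on elliptic curves over $\mathbb{F}_p$ would then be computable in time $O(p^\delta)$, while the best known general algorithms take about $\sqrt p$ steps~\cite{GG}.
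We do not know whether $(\star)$ contradicts $\mathrm{FPT}\neq\mathrm{W[1]}$ or the Exponential Time Hypothesis (ETH).
By the equivalence, however, any assumption that excludes non-uniform FPT algorithms for our problem must imply that $(\star)$ is false.
From ETH alone we obtain a double-exponential lower bound on the parameter dependence.

The results on twin cover number and modular-width use two further reductions.
In both, a layout enforces a system of inequalities, and one exact count forces all of them to be tight.

\paragraph{Related work.}
The layout problems \textsc{Imbalance}~\cite{GHKKO} and \textsc{Cutwidth}~\cite{Jacobsen} are FPT parameterized by vertex integrity, so {\BW} differs from both unless $(\star)$ holds.
Both were recently shown to be W[1]-hard parameterized by twin cover number; see~\cite{Jacobsen}.
Chudnovsky, Lokshtanov, and Nevo~\cite{CLN} gave an FPT approximation algorithm for {\BW} parameterized by $b$.

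We use several known ideas.
Fixing positions with high-degree vertices and fully stretched paths is standard in reductions to {\BW}~\cite{Monien,GHKKO}, and our boundary cliques follow~\cite{GKKMV}.
Visiting positions in the order of their residues is due to Cygan and Pilipczuk~\cite{CP}.
The two-dimensional ordering problem that we use is a form of the stock size problem~\cite{KKRW}, and Section~\ref{sec:mw} uses the critical-job argument for two-machine flow shops~\cite{Johnson}.
We remove zero tests from counter machines by the multiplication-triple technique of Czerwi\'nski et al.~\cite{CLLLM}; see also~\cite{CO}, and~\cite{DHR} for the expressive power of fixed counter systems.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:xp} gives the two algorithms.
Sections~\ref{sec:td} to~\ref{sec:mw} contain the lower bounds, one parameter per section.
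Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[x,y]$ for the set of integers from $x$ to $y$, and $[x]=[1,x]$.
An \emph{ordering} of $G$ is a bijection $\pi$ from $V(G)$ to an interval of integers, whose elements are called \emph{positions}.
We shift and reverse orderings freely.
The \emph{stretch} of an edge $uv$ is $|\pi(u)-\pi(v)|$, and the stretch of $\pi$ is the largest stretch of an edge.
The least stretch of an ordering of $G$ is $\bw(G)$.

The \emph{tree-depth} of a single vertex is 1.
For a disconnected graph it is the maximum over the components, and for a larger connected graph $G$ it is one plus the least tree-depth of a graph $G-v$.
The \emph{vertex integrity} $\vi(G)$ is the minimum, over $S\subseteq V(G)$, of $|S|$ plus the order of the largest component of $G-S$.
A set witnessing $\vi(G)\le k$ can be found in time $O(k^{k+1}n)$~\cite{DDH}.
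A \emph{twin cover} is a set $S$ such that each component of $G-S$ is a clique whose vertices have the same neighbors in $S$; the \emph{twin cover number} is the least size of such a set.
A graph has \emph{modular-width} at most $k$ if it can be built from single vertices by disjoint unions, complete joins, and substitutions into graphs with at most $k$ vertices.

A problem is \emph{non-uniformly FPT} if there is a constant $c$ such that, for each $k$, the instances with parameter at most $k$ can be solved in time $O(n^c)$.
Every FPT problem has this property.

Given $b\ge1$, each position can be written uniquely as $jb-t$ with $t\in[0,b-1]$.
We call $j$ its \emph{block} and $t$ its \emph{offset}.
Note that offsets increase from right to left.

\begin{observation}\label{obs:blocks}
Two positions with blocks $j\le j'$ and respective offsets $t,t'$ are at distance at most $b$ if and only if either $j'=j$, or $j'=j+1$ and $t'\ge t$.
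\end{observation}

\begin{observation}\label{obs:wall}
In an ordering of stretch at most $b$, a clique of size $b+1$ occupies consecutive positions, and so does the closed neighborhood of a vertex of degree $2b$.
If $Z$ is a set of either kind, then no edge jumps over $Z$, so each component of $G-Z$ lies on one side of $Z$.
\end{observation}

\section{XP-algorithms parameterized by vertex integrity and by twin cover number}\label{sec:xp}

\begin{theorem}\label{thm:xp}
{\BW} is in XP parameterized by vertex integrity, and also parameterized by twin cover number.
\end{theorem}

The bandwidth of a graph is the maximum over its components.
We therefore assume that $G$ is connected and that $1\le b\le n$.

\subsection{Vertex integrity}\label{sec:sweep}

Let $S$ witness $\vi(G)\le k$.
A path in $G$ has at most $|S|+(|S|+1)(k-|S|)\le k^2$ vertices.
The first and last vertex of an ordering are joined by a path, so we may reject if $n>k^2b$.
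Otherwise the positions $1,\dots,n$ lie in blocks $1,\dots,k^2$.

Consider the following nondeterministic \emph{sweep}.
Initially every vertex has label 0.
Visit the positions by increasing offset, breaking ties by increasing block.
At a position in block $j$, choose a vertex with label 0 whose neighbors all have labels in $\{0,j-1,j\}$.
Place it there and give it label $j$.

The complete runs of the sweep produce exactly the orderings of stretch at most $b$.
Indeed, let $uv$ be an edge where $u$ is placed first and $v$ is placed in block $j$.
If $u$ is in block $j-1$, its offset is at most that of $v$.
If $u$ is in block $j+1$, its offset is smaller than that of $v$.
By Observation~\ref{obs:blocks}, the edge thus has stretch at most $b$ exactly when $u$ is in block $j-1$ or $j$.

Two labeled components of $G-S$ have the same \emph{type} if some isomorphism between them preserves labels and neighborhoods in $S$.
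There are $2^{O(k^2)}$ types.
The labels on $S$ and the number of components of each type determine the labeling up to an automorphism of $G$.
So the sweep needs to store only these data and the current position, and each step changes at most two of the counts.
Searching its state space takes time $n^{2^{O(k^2)}}$.

\subsection{Twin cover number}

Let $S$ be a non-empty twin cover of size $k$, found by brute force.
Group the cliques of $G-S$ by their neighborhoods in $S$, which are non-empty.
A \emph{coarsening} of $G$ is obtained by dividing the cliques of each group into at most three parts and adding edges to turn each part into one clique.

\begin{lemma}
The least bandwidth of a coarsening of $G$ is $\bw(G)$.
\end{lemma}

\begin{proof}
Adding edges cannot decrease the bandwidth.
For the converse, call the smallest interval containing the positions of a clique its \emph{span}.
Take an ordering of stretch $\bw(G)$ that minimizes the total length of the spans of the cliques of $G-S$.

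Suppose that two cliques $C,C'$ of one group have intersecting spans, and that $C$ starts first.
Reassign their positions, giving the first $|C|$ to $C$ and the rest to $C'$.
The set of stretches of edges to $S$ does not change.
Each new span lies inside an old one and the new spans are disjoint, so the stretch does not increase and the total length drops.
Hence the spans within each group are disjoint.

For each group fix a neighbor $s\in S$.
At most one clique of the group has vertices on both sides of $s$.
The cliques entirely to the left of $s$ lie within distance $\bw(G)$ of $s$, so merging them does not increase the stretch.
The same holds on the right.
\end{proof}

A coarsening is determined up to isomorphism by the sizes of its parts, and the achievable triples of sizes for a group can be listed in polynomial time by dynamic programming.
This leaves at most $(n+1)^{2^{k+1}}$ coarsenings.
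Each has at most $k+3\cdot2^k$ classes of twins.
{\BW} is FPT parameterized by the number of these classes, which is the neighborhood diversity~\cite{Bakken,Depian}.
This proves Theorem~\ref{thm:xp}.

\section{NP-hardness on trees of bounded tree-depth}\label{sec:td}

\begin{theorem}\label{thm:td}
{\BW} is NP-complete on trees of tree-depth at most $4$ and diameter~$9$.
\end{theorem}

We reduce from the following problem.
The reduction is given for every dimension $d\ge1$, because Section~\ref{sec:vi} uses it too.

\problemdef{\VO}
{Vectors $v_1,\dots,v_N\in\mathbb{Z}^d$ in unary, with sum zero.}
{Decide whether the vectors have a \emph{valid} order, that is, one in which every prefix sum is non-negative in every coordinate.}

The intuition is to read the offset of a position as a time.
Each vector becomes a caterpillar, called an arm, that is stretched across the blocks.
An arm has $M$ leaves that are forced back into block~1, where they must be placed no later than the arm starts.
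So the $i$-th arm cannot start before time $iM$.
Its other leaves are forced forward, into one block per coordinate, where they cannot be placed before the arm starts.
No position may stay empty, so the earlier arms must supply enough vertices to fill these blocks until time $iM$.
This is the condition on prefix sums.

\paragraph{Construction.}
Let $M\ge2$ be the least integer such that $|v_i(c)|\le M-1$ for all $i\in[N]$ and $c\in[d]$.
Set $b=(N+1)M$ and $v_0=(-1,\dots,-1)$.
The tree $T$ has the following parts.
\begin{itemize}
\item The \emph{spine} is a path $s_{-1},s_0,s_1,\dots,s_{d+3}$.
We attach $2b-1$ leaves to $s_{-1}$, $M-1$ leaves to $s_1$, $2(b-N-2)$ leaves to $s_2$, and $b$ leaves to $s_{d+3}$.
\item For $i\in[0,N]$, \emph{arm} $i$ consists of a path $w_{i,2},\dots,w_{i,d+3}$, with $w_{i,2}$ adjacent to $s_1$, and the following leaves.
For each $c\in[d]$, we attach $M-1+v_i(c)$ leaves to $w_{i,c+2}$ and call them \emph{$c$-leaves}.
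If $i\ge1$, we also attach $M$ \emph{clock leaves} to $w_{i,2}$.
\end{itemize}
Let $T'$ be the subtree obtained by deleting $s_{-1}$ and its $2b$ neighbors.
The \emph{depth} of a vertex of $T'$ is its distance from $s_0$ in $T$.
Thus $s_j$ and $w_{i,j}$ have depth $j$.

There are $b$ vertices of depth $d+4$.
For $c\in[d]$, the vertices of depth $c+3$ are $s_{c+3}$ and $M+v_i(c)$ vertices of each arm $i$, so there are $1+(N+1)M-1=b$ of them.
The number of vertices of depth at most 3 is
\[
3+2(N+1)+(M-1)+2(b-N-2)+NM=3b.
\]
Hence $T'$ has $(d+4)b$ vertices.

\begin{lemma}\label{lem:tree-yes}
If the vectors have a valid order, then $\bw(T)\le b$.
\end{lemma}

\begin{proof}
Assume that $v_1,\dots,v_N$ is valid.
Place each $s_j$ at position $jb$, and the leaves of $s_{-1}$ on the free positions of $[-2b,0]$.
Let $t_0=1$ and $t_i=iM$ for $i\in[N]$.
Place $w_{i,j}$ in block $j$ at offset $t_i$.

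In block 1, give the clock leaves of arm $i$ the offsets $[(i-1)M+1,iM]$, and give the leaves of $s_1$ the remaining $M-1$ offsets.
The leaves of $s_2$ fill the rest of blocks 2 and 3, and the leaves of $s_{d+3}$ fill block $d+4$.
By Observation~\ref{obs:blocks}, every edge placed so far has stretch at most $b$.

For $c\in[d]$, fill the free offsets of block $c+3$ in increasing order with the $c$-leaves of arms $0,1,\dots,N$.
No free offset is smaller than $t_0$.
For $i\ge1$, exactly $i(M-1)-1$ free offsets are smaller than $t_i$, while the number of $c$-leaves in arms $0,\dots,i-1$ is
\[
i(M-1)-1+\sum_{r=1}^{i-1}v_r(c)\ \ge\ i(M-1)-1.
\]
So every $c$-leaf of arm $i$ gets an offset larger than $t_i$, and its edge has stretch at most $b$.
\end{proof}

\begin{lemma}\label{lem:tree-no}
If $\bw(T)\le b$, then the vectors have a valid order.
\end{lemma}

\begin{proof}
Let $\pi$ have stretch at most $b$.
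By Observation~\ref{obs:wall}, we may assume that $T'$ occupies blocks $1,\dots,d+4$ and that $\pi(s_0)\le0$.
A vertex of depth $j$ then has position at most $jb$.

We first determine the blocks of the arms.
Block $j$ contains only vertices of depth at least $j$.
By descending induction on $j\in[4,d+4]$, it consists of exactly the $b$ vertices of depth $j$.
In particular, position $(d+4)b$ holds a leaf of $s_{d+3}$, which forces $\pi(s_j)=jb$ for all $j\in[0,d+3]$.
Since $w_{i,4}$ is in block 4, the vertex $w_{i,3}$ is in block 3, and then $w_{i,2}$ is in block 2.
This leaves $2(b-N-2)$ positions in blocks 2 and 3.
The leaves of $s_2$ lie in $[b,3b]$, and position $b$ is taken by $s_1$, so they fill all these positions.
Consequently every clock leaf is in block 1.

Let $t_i$ be the offset of $w_{i,2}$, and renumber the vectors so that $t_1<\dots<t_N$.
Fix $i\in[N]$ and $c\in[d]$.
By Observation~\ref{obs:blocks}, the $iM$ clock leaves of arms $1,\dots,i$ have offsets in $[1,t_i]$.
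Hence $t_i\ge iM$.

The path from $w_{r,2}$ to a vertex of arm $r$ in block $c+3$ advances by one block with each edge, so offsets do not decrease along it.
Therefore arms $i,\dots,N$ use none of the offsets $0,\dots,iM-1$ of block $c+3$.
These $iM$ positions are filled by $s_{c+3}$ and arms $0,\dots,i-1$, which gives
\[
iM\ \le\ 1+\sum_{r=0}^{i-1}\bigl(M+v_r(c)\bigr)\ =\ iM+\sum_{r=1}^{i-1}v_r(c).
\]
So all proper prefix sums are non-negative, and the full sum is zero.
\end{proof}

\begin{lemma}\label{lem:params}
If $d=2$, then $T$ has diameter $9$ and tree-depth at most $4$.
If all vectors lie in $\{-1,0,1\}^d$, then $\vi(T)\le4d+9$.
\end{lemma}

\begin{proof}
Let $d=2$.
A longest path goes from a leaf of $s_5$ through $s_1$ to the end of an arm, and has $5+4$ edges.
Delete $s_1$, and then delete $s_4$ and all $w_{i,3}$, which lie in distinct components of $T-s_1$.
Only stars and isolated vertices remain, so the tree-depth is at most 4.

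In the second case $M=2$.
Deleting the $d+5$ spine vertices leaves isolated vertices and the arms, and each arm has at most $(d+2)+2+2d$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Membership in NP is clear.
By Lemmas~\ref{lem:tree-yes} to~\ref{lem:params}, it suffices to show that {\VO} is NP-hard for $d=2$.
Given positive integers $a_1,\dots,a_{3m}$ in unary with sum $mB$, it is NP-hard to decide whether they can be divided into $m$ groups of sum $B$ (\textsc{3-Partition}~\cite{GJ}).
Take the vectors $(a_i,-a_i)$, $m$ copies of $(-B,B)$, and the two vectors $(0,B)$ and $(0,-B)$.

From a partition we get a valid order: start with $(0,B)$, list each group followed by a copy of $(-B,B)$, and end with $(0,-B)$.
Conversely, in a valid order the two coordinates of each prefix sum are non-negative and add up to at most $B$.
So the first coordinate is exactly $B$ before each copy of $(-B,B)$ and 0 after it.
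These copies divide the integers into $m$ groups of sum $B$.
\end{proof}

\section{Intractability parameterized by vertex integrity}\label{sec:vi}

\begin{theorem}\label{thm:vi}
The following are equivalent.
\begin{enumerate}
\item[(a)] {\BW} parameterized by vertex integrity is non-uniformly FPT.
\item[(b)] {\BW} on trees parameterized by vertex integrity is non-uniformly FPT.
\item[(c)] Statement $(\star)$ holds.
\end{enumerate}
\end{theorem}

\paragraph{Proof overview.}
We cut the tape of a Turing machine into $K$ segments of $\ell$ cells and store each segment in two counters.
We then remove the zero tests of the resulting counter machine, and encode its runs as valid orders of one list of vectors.
The dimension is $O(K)$, and the length of the list is exponential only in $\ell$.
So a larger vertex integrity buys a smaller tree.
For the converse we apply $(\star)$ to the sweep of Section~\ref{sec:sweep}.

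\subsection{Simulating a Turing machine}

Fix a nondeterministic one-tape Turing machine $\mathcal{M}$ with tape alphabet $\{0,1\}$.
A computation \emph{on} a word $w$ starts at the first cell of $w$ and never leaves the cells of $w$.
In this subsection, constants hidden by $O(\cdot)$ depend only on $\mathcal{M}$.

\begin{lemma}\label{lem:simulation}
There is a constant $c_0$, independent of $\mathcal{M}$, with the following property.
Given positive integers $K,\ell,t$ and a word $w\in\{0,1\}^{K\ell}$, one can construct in time $O((Kt2^\ell)^{c_0})$ an integer $b$ and a tree $T$ with $\vi(T)=O(K)$ such that
\begin{itemize}
\item if $\mathcal{M}$ has an accepting computation on $w$ with at most $t$ steps, then $\bw(T)\le b$;
\item if $\bw(T)\le b$, then $\mathcal{M}$ has an accepting computation on $w$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{counter machine} has finitely many states and counters, and a given initial configuration.
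Counters hold non-negative integers.
A transition leads from a state to a state, and either tests one counter for zero or adds a vector with entries in $\{-1,0,1\}$ to the counters.
It can be taken only if the test succeeds or the result is non-negative, respectively.

\medskip\noindent\emph{Step 1: a counter machine.}
We use the classical encoding of stacks by counters~\cite{Minsky}.
Cut the tape into $K$ segments of length $\ell$.
Store each segment in two stacks, one for its cells to the left of the head and one for its other cells, with the cell nearest to the head on top.
A stack $a_1\dots a_r$ with top $a_r$ is stored as the binary number $1a_1\dots a_r$, which is smaller than $B=2^{\ell+1}$.
Pushing $a$ is the map $x\mapsto2x+a$, popping is division by 2 with remainder, and a stack is empty if $x=1$.
With one auxiliary counter, each of these operations is done deterministically in $O(B)$ steps, and no value exceeds $B$.

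The state records the state of $\mathcal{M}$ and the segment containing the head.
A step of $\mathcal{M}$ involves only this segment and its neighbors, so $O(K)$ states, transitions, and counters suffice.
Let $q_{\rm acc}$ be the state entered upon acceptance.
At $q_{\rm acc}$ add a loop that tests an unused counter, which is always zero.

Every run that reaches $q_{\rm acc}$ yields an accepting computation on $w$.
Conversely, for a suitable $J=O(tB)$, an accepting computation with at most $t$ steps yields a run to $q_{\rm acc}$ with at most $J$ steps in which no counter exceeds $B$.
Using the loop, we extend it to a run with at most $2J$ steps and \emph{exactly} $J$ zero tests.

\medskip\noindent\emph{Step 2: removing zero tests.}
For each counter $x$ add a counter $\bar x$ that starts at $B-x$ and always receives the opposite update.
Thus $x+\bar x=B$ throughout.
Add a counter $f$ with initial value $J$ and a counter $z$ with initial value 0.
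Replace each transition from $p$ to $q$ that tests $x$ by two new states $p',p''$ and the following transitions:
\begin{itemize}
\item one from $p$ to $p'$ that decrements $f$;
\item a loop at $p'$ that increments $x$ and $z$ and decrements $\bar x$;
\item a loop at $p''$ that increments $\bar x$ and $z$ and decrements $x$;
\item one from $p'$ to $p''$ and one from $p''$ to $q$, both without updates.
\end{itemize}
Finally, add a transition that increments $z$ and leads from $q_{\rm acc}$ to a new state with no outgoing transitions.

Suppose that a run enters a gadget with $x=x_0$, raises $x$ to $x_1\le B$, and lowers it to $x_2$.
Then $z$ grows by $2x_1-x_0-x_2\le2B$, with equality exactly when $x_0=x_2=0$ and $x_1=B$.
Because of $f$, a run enters gadgets at most $J$ times.
Set $Z=2BJ+1$.
A run that reaches $z\ge Z$ must therefore take the final transition and gain $2B$ in every visit to a gadget.
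All its zero tests are then correct, so $\mathcal{M}$ has an accepting computation on $w$.
Conversely, the run from Step 1 with exactly $J$ tests gives a run that reaches $z=Z$ in at most $R=J(2B+5)+1$ steps.

\medskip\noindent\emph{Step 3: a list of vectors.}
A valid order must use every vector, but we do not know how often a run takes each transition.
We supply enough copies of all transitions, and allow the unused ones to be discarded only after $z\ge Z$ has been checked.

There is one \emph{ordinary} coordinate for each counter, state, and transition of the machine from Step 2.
There are four further coordinates $\alpha,\alpha',\omega,\omega'$.
Let $e_y$ be the unit vector of coordinate $y$, and let $u$ be the sum of all ordinary unit vectors.
The list has six groups.
\begin{enumerate}
\item Unit vectors whose sum holds the initial counter values, a 1 at the initial state, and a 1 at $\alpha$.
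\item For each transition $\tau$ from $p$ to $q$ with update $\delta$, $R$ copies each of $\delta-e_p+e_\tau$ and $e_q-e_\tau$.
Let $R'$ be the size of this group, and note that $R'\ge Z$.
\item $Z$ copies each of $-e_z-e_\alpha+e_{\alpha'}$ and $e_\alpha-e_{\alpha'}$.
\item One copy of $e_\omega-e_\alpha$, called the \emph{switch}.
\item $R'$ copies each of $u-e_\omega+e_{\omega'}$ and $e_\omega-e_{\omega'}$.
\item Negated unit vectors that bring the total sum to zero.
\end{enumerate}
Group 6 exists because the sum of groups 1 to 5 is non-negative.
Indeed, group 5 adds $R'$ to every ordinary coordinate, while $z$ loses $Z$ and every other ordinary coordinate loses at most $R'$.
The four further coordinates sum to $0,0,1,0$.

Suppose that a run reaches $z=Z$ in at most $R$ steps.
List group 1, then the two vectors of each step of the run, then group 3 with its two kinds alternating, then the switch, and then group 5 with its two kinds alternating.
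All prefix sums so far are non-negative, and every ordinary coordinate is now at least $R'$.
So the unused vectors of group 2 can follow in any order.
Group 6 then decreases the sum to zero, and the order is valid.

Conversely, take a valid order.
Move group 1 to the front and delete group 6; all prefix sums remain non-negative.
Before the switch we have $\omega+\omega'=0$, so no vector of group 5 occurs there.
After the switch we have $\alpha+\alpha'=0$, so no vector of group 3 occurs there.
Hence the part between group 1 and the switch consists of all of group 3 and some vectors of group 2.
Throughout this part, the coordinates of states and transitions sum to 1.
The vectors of group 2 therefore spell out a run, possibly without the second vector of its last step.
Since group 3 subtracts $Z$ from $z$, this run reaches $z\ge Z$.

The list has dimension $O(K)$, entries in $\{-1,0,1\}$, and $O(K^2tB^2)$ vectors.
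Lemmas~\ref{lem:tree-yes} to~\ref{lem:params} turn it into the required tree.
\end{proof}

\subsection{The equivalence and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
Changing the deterministic machine model costs a fixed polynomial, so it affects none of the statements.
Clearly (a) implies (b).

Assume (b), with exponent $c_1\ge1$, and let $A\in\NTISP(2^{\varepsilon L},L)$.
Reduce the number of tapes and the alphabet of a machine for $A$ in the standard way.
We get a machine $\mathcal{M}$ as above and a constant $C$ such that $\mathcal{M}$ accepts exactly the encodings of members of $A$, using at most $CL$ cells and $t=O(2^{2\varepsilon L})$ steps.
Apply Lemma~\ref{lem:simulation} with $\ell=\lceil\varepsilon L\rceil$ and $K=\lceil C/\varepsilon\rceil$, padding the encoded input with blank cells.
The tree is built in time $O(2^{3c_0\varepsilon L})$, and its vertex integrity is bounded independently of $L$.
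So $A$ is decided in time $O(2^{3c_0c_1\varepsilon L})$.
As $3c_0c_1$ depends on neither $A$ nor $\varepsilon$, statement $(\star)$ holds.

Now assume $(\star)$ and fix $k$.
As in Section~\ref{sec:xp}, let $G$ be connected, let $1\le b\le n$, and compute a set $S$ witnessing $\vi(G)\le k$.
The instance is described up to isomorphism by $q$ numbers in $[0,n]$, where $q$ depends only on $k$.
These are $n$, $b$, $|S|$, the entries of the adjacency matrix of $G[S]$ padded to size $k\times k$, and the number of components of each type.
Write each number with $\lceil\log_2(n+1)\rceil$ bits.
This gives a word of length $L=q\lceil\log_2(n+1)\rceil$, in polynomial time with an exponent independent of $k$.

Consider the nondeterministic machine that splits its input into $q$ equal fields and runs the sweep of Section~\ref{sec:sweep} on the counts.
It uses space $O(L)$ and performs fewer than $2^{L/q}$ rounds, each in time polynomial in $L$.
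Its language thus lies in $\NTISP(2^{2L/q},L)$.
By $(\star)$, it can be decided in time $O(2^{2cL/q})=O(n^{2c})$.
This proves (a).
\end{proof}

\begin{corollary}
Suppose that {\BW} on trees is FPT parameterized by vertex integrity.
Then, for every $\delta>0$, discrete logarithms on elliptic curves over $\mathbb{F}_p$ can be computed in deterministic time $O(p^\delta)$, and an integer $N$ can be factored in deterministic time $O(N^\delta)$.
\end{corollary}

\begin{proof}
Given a prime $p$, a curve, points $P$ and $Q$, and a bound $r\le 3p$, ask whether $xP=Q$ for some $x\in[0,r]$.
The input has $L=O(\log p)$ bits.
Guessing $x$ and checking it by repeated doubling takes polynomial time and linear space.
So the problem lies in $\NTISP(2^{\varepsilon L},L)$ for every $\varepsilon>0$.
Apply $(\star)$ and binary search on $r$.
For factoring, argue in the same way with the question whether $N$ has a divisor in $[2,r]$.
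\end{proof}

\begin{corollary}
Under ETH, {\BW} on trees cannot be solved in time $2^{2^{o(\vi)}}n^{O(1)}$.
\end{corollary}

\begin{proof}
A fixed nondeterministic machine accepts the satisfiable 3-CNF formulas with $m$ clauses in polynomial time, using $O(m\log m)$ cells.
Fix $\varepsilon>0$ and apply Lemma~\ref{lem:simulation} with $\ell=\lceil\varepsilon m\rceil$ and $K=O(\log m)$.
The assumed algorithm then decides satisfiability in time $2^{c'\varepsilon m+o(m)}$, where $c'$ is independent of $\varepsilon$.
By the sparsification lemma~\cite{IPZ}, this contradicts ETH for small $\varepsilon$.
\end{proof}

\section{W[1]-hardness parameterized by twin cover number}\label{sec:tc}

\begin{theorem}\label{thm:tc}
{\BW} is W[1]-hard parameterized by twin cover number.
\end{theorem}

In the reduction, a central clique of size $b+1$ forces every other clique to choose a side.
A vertex of the central clique can reach a total of $b$ positions outside it, which gives one linear inequality on these choices.
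The inequalities have a special form.
For non-empty intervals $I_1,\dots,I_m\subseteq[h]$ and $j\in[h]$, define
\[
g_j(x)=\sum_{e\in[m]}\sigma_{j,e}\,x_e,
\qquad\text{where}\quad
\sigma_{j,e}=\begin{cases}1&\text{if }j<\min I_e,\\ 0&\text{if }j\in I_e,\\ -1&\text{if }j>\max I_e.\end{cases}
\]

\problemdef{\ISS}
{An integer $h\ge2$, non-empty intervals $I_1,\dots,I_m\subseteq[h]$, multisets $F_1,\dots,F_m$ of positive integers, and integers $\gamma_1,\dots,\gamma_h$, all in unary.}
{Decide whether one can choose a subset sum $x_e$ of each $F_e$ so that $g_j(x)\le\gamma_j$ for all $j\in[h]$.}

\begin{lemma}\label{lem:iss}
{\ISS} is W[1]-hard parameterized by $h$.
\end{lemma}

\begin{proof}
We reduce from $k$-\textsc{Clique}, with $k\ge3$, in a graph with vertex set $[n]$.

\medskip\noindent\emph{Step 1: a table.}
We use a standard quadratic code, as in~\cite{Jacobsen}.
Let $\phi(v)=v+knv^2$.
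A sum of at most $k-1$ codes determines the sum of the vertices and the sum of their squares.
Hence $\phi(u)+\phi(v)$ determines $\{u,v\}$.
Moreover, if $\phi(v_1)+\dots+\phi(v_{k-1})=(k-1)\phi(v)$, then $\sum_i(v_i-v)^2=0$, so every $v_i$ equals $v$.

Let $C=k\phi(n)$.
Form a table with a row 0, a row for each $i\in[k]$, a column 0, and a column for each 2-element set $Q\subseteq[k]$.
Each cell $e$ has a set $A_e$ of allowed values:
\begin{itemize}
\item cell $(i,Q)$ allows all codes if $i\in Q$, and only 0 otherwise;
\item cell $(i,0)$ allows $C-(k-1)\phi(v)$ for each vertex $v$;
\item cell $(0,Q)$ allows $C-\phi(u)-\phi(v)$ for each edge $uv$;
\item cell $(0,0)$ allows all of $[0,kC]$.
\end{itemize}
Row 0 must have sum $\binom k2C$, column 0 must have sum $kC$, and every other row and column must have sum $C$.
In a correct filling, row $i$ repeats the code of one vertex $v_i$, and column $\{i,i'\}$ shows that $v_iv_{i'}$ is an edge.
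Conversely, a $k$-clique gives a correct filling with $(k-1)\sum_i\phi(v_i)$ in cell $(0,0)$.

Renumber the rows $1,\dots,p$, the columns $1,\dots,q$, and the cells $1,\dots,m$.
Let $h=p+q+1=O(k^2)$, and give the cell in row $r$ and column $s$ the interval $[r+1,p+s]$.
For $j\in[p]$, the form $g_j$ is the sum of rows $j,\dots,p$.
Further, $g_{p+1}=0$, and $-g_{p+1+s}$ is the sum of columns $1,\dots,s$.
So there are integers $\eta_j$ such that values $y_e\in A_e$ form a correct filling if and only if $g_j(y)=\eta_j$ for all $j$.
We have $g_h=-g_1$, and $\eta_h=-\eta_1$ because the prescribed row sums and column sums have the same total.

\medskip\noindent\emph{Step 2: from equations to inequalities.}
Define
\begin{gather*}
\mu_e=\sum_j\sigma_{j,e},\qquad \eta=\sum_j\eta_j,\qquad D_e=(m+1)^m+(m+1)^{e-1},\\
Y=1+\sum_j|\eta_j|+\sum_e\sum_{y\in A_e}y,\qquad P=2hY+1.
\end{gather*}
Note that $|\mu_e|\le h$ and $\sum_e\mu_ey_e=\sum_jg_j(y)$.
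Let
\[
F_e=\{P^2D_e+Py+\mu_ey: y\in A_e\},
\qquad
\gamma_j=P^2g_j(D)+P\eta_j+\delta_j,
\]
where $\delta_1=\eta$, $\delta_h=-\eta$, and $\delta_j=hY$ otherwise.
All numbers are bounded by a computable function of $k$ times a fixed polynomial in $n$.

Given a correct filling $y$, choose from $F_e$ the single element that corresponds to $y_e$.
Inequalities $1$ and $h$ then hold with equality.
The others hold because $|\sum_e\sigma_{j,e}\mu_ey_e|\le hY$.

Conversely, suppose that a solution chooses $n_e$ elements of $F_e$, and let $y_e$ be the sum of the corresponding values in $A_e$.
As $g_h=-g_1$ and $\gamma_h=-\gamma_1$, we have $g_1(x)=\gamma_1$, that is,
\[
P^2\sum_e(n_e-1)D_e+P\bigl(g_1(y)-\eta_1\bigr)+\Bigl(\sum_e\mu_ey_e-\eta\Bigr)=0.
\]
The last two brackets are smaller than $P$ in absolute value.
Divisibility by $P$ shows that the last one vanishes, and then so do the other two terms.
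From $\sum_en_eD_e=\sum_eD_e<(m+1)^{m+1}$ we get $\sum_en_e\le m$.
Comparing digits in base $m+1$ now gives $n_e=1$, and so $y_e\in A_e$, for every $e$.

For $1<j<h$, inequality $j$ gives $P(g_j(y)-\eta_j)\le2hY<P$.
Hence $g_j(y)\le\eta_j$, and we already know that equality holds for $j\in\{1,h\}$.
Since $\sum_jg_j(y)=\sum_e\mu_ey_e=\sum_j\eta_j$, equality holds for every $j$.
So $y$ is a correct filling.
\end{proof}

\paragraph{Construction.}
Take an instance of {\ISS}.
Let $W_e$ be the sum of $F_e$, and let $U_j$ be the sum of the $W_e$ with $\min I_e\le j$.
Set
\[
\Delta=\max_j|U_j+\gamma_j|,\qquad H=2\Delta+1,\qquad b=(h+1)H,\qquad \beta_j=jH-U_j-\gamma_j.
\]
With $\beta_0=0$, the sequence $\beta_0,\dots,\beta_h$ is strictly increasing.
The graph $G$ consists of
\begin{itemize}
\item a clique $K$ of size $b+1$ with distinguished vertices $s_1,\dots,s_h$;
\item for each $j\in[h]$, a set $L_j$ of $H$ vertices adjacent to $s_1,\dots,s_j$, and a set $R_j$ of $\beta_j-\beta_{j-1}$ vertices adjacent to $s_j,\dots,s_h$;
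\item a vertex $\lambda$ adjacent to all of $\bigcup_jL_j$, and a vertex $\rho$ adjacent to all of $\bigcup_jR_j$;
\item for each $e\in[m]$ and each $a\in F_e$, an \emph{item clique} of size $a$ whose vertices are adjacent to every $s_j$ with $j\in I_e$.
\end{itemize}
The set $\{s_1,\dots,s_h,\lambda,\rho\}$ is a twin cover.
So Theorem~\ref{thm:tc} follows from Lemma~\ref{lem:iss} and the next lemma.

\begin{lemma}
The instance of {\ISS} has a solution if and only if $\bw(G)\le b$.
\end{lemma}

\begin{proof}
Suppose that the components of $G-K$ are divided into left and right ones, with the component of $\lambda$ on the left and that of $\rho$ on the right.
Let $x_e$ be the total size of the left item cliques coming from $F_e$.
Let $\ell_j$ count the left vertices with a neighbor in $\{s_j,\dots,s_h\}$, and let $r_j$ count the right vertices with a neighbor in $\{s_1,\dots,s_j\}$.
Then
\[
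\ell_j=(h+1-j)H+\sum_{e:\,\max I_e\ge j}x_e,
\qquad
r_j=\beta_j+\sum_{e:\,\min I_e\le j}(W_e-x_e),
\]
and therefore
\begin{equation}\label{eq:lr}
\ell_j+r_j=b+g_j(x)-\gamma_j.
\end{equation}

A solution gives a division with $\ell_j+r_j\le b$ for all $j$.
Place $K$ on $[0,b]$ with $s_j$ at position $r_j$; these positions are strictly increasing.
Going outwards from $K$, place the left vertices by decreasing largest index of an adjacent $s_j$, with $\lambda$ last.
Place the right vertices by increasing smallest such index, with $\rho$ last.
The neighbors of $s_j$ lie in $[-\ell_j,b+r_j]$, so they are within distance $b$ of $s_j$.
Every other edge lies inside $K$ or inside one side, and each of these three sets has at most $b+1$ vertices.
Hence the stretch is at most $b$.

Conversely, take an ordering of stretch at most $b$.
By Observation~\ref{obs:wall}, we may assume that $K$ occupies $[0,b]$, and each component of $G-K$ lies on one side.
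The sets $L_j$ and $R_j$ together contain $hH+\beta_h\ge2hH-\Delta>b$ neighbors of $K$.
So $\lambda$ and $\rho$ are on different sides, say $\lambda$ on the left.

Let $p_j$ be the position of $s_j$.
This vertex has at least $(h+1-j)H$ neighbors to the left of $K$ and at least $\beta_j$ to the right.
Thus $jH-\Delta\le p_j\le jH$, and so $p_1<\dots<p_h$.
It follows that the vertices counted by $\ell_j$ lie in $[p_j-b,-1]$, and those counted by $r_j$ lie in $[b+1,b+p_j]$.
Hence $\ell_j+r_j\le b$, and~\eqref{eq:lr} gives $g_j(x)\le\gamma_j$.
\end{proof}

\section{NP-hardness on graphs of bounded modular-width}\label{sec:mw}

\begin{theorem}\label{thm:mw}
{\BW} is NP-complete on graphs of modular-width at most $11$.
\end{theorem}

We go through a variant of {\BW} in which only the edges across one cut are constrained.

\problemdef{\CL}
{An $n$-vertex graph $H$ and integers $d,L$ with $1\le d\le L\le n-d$.}
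{Decide whether $H$ has a \emph{good} ordering, in which every edge between the first $L$ vertices (the left side) and the others (the right side) has stretch at most $d$.}

\begin{lemma}\label{lem:cut}
{\CL} reduces in polynomial time to {\BW} on a graph $G$ whose modular-width is at most the maximum of $9$ and the modular-width of $H$.
\end{lemma}

\begin{proof}
Set $b=n$, $N=n+2+b-d$, $p=L+1-d$, and $q=L+2+b$.
To build $G$, add to $H$ two cliques $X,Y$ of size $b+1$, two vertices $x,y$, and an independent set $O$ of size $b-d$.
Join $x$ and $y$ to all of $O$, and join one vertex $o\in O$ to all of $H$.
Join $x$ to $b+1-p$ vertices of $X$, and join $y$ to $q+b-N$ vertices of $Y$; both numbers lie in $[b]$.
The graph $G$ splits into at most nine modules: $V(H)$, $\{x\}$, $\{y\}$, $\{o\}$, $O\setminus\{o\}$, and two parts each of $X$ and $Y$.
This gives the bound on the modular-width.

Consider an ordering of $G$ of stretch at most $b$.
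Both $G-X$ and $G-Y$ are connected.
By Observation~\ref{obs:wall}, we may assume that $X$ occupies $[-b,0]$ and $Y$ occupies $[N+1,N+b+1]$.
The neighbors in $X$ force $\pi(x)\le p$, and those in $Y$ force $\pi(y)\ge q$.
So $O$ lies in $[q-b,p+b]$.
This interval has exactly $|O|$ positions, so $O$ fills it, and then $\pi(x)=p$ and $\pi(y)=q$.
Consequently $L$ vertices of $H$ lie to the left of $O$.
Exactly $d$ vertices of $H$ lie between $x$ and $O$, and exactly $d$ between $O$ and $y$.

Counting outwards from $O$, take the $i$-th vertex of $H$ on the left and the $j$-th on the right.
Their distance in the induced ordering of $H$ is $i+j-1$.
Their distance in the ordering of $G$ is at least $b-d+i+j-1$, with equality if $i,j\le d$.
So the latter distance is at most $b$ if and only if the former is at most $d$.
In particular, the induced ordering of $H$ is good.

Conversely, given a good ordering of $H$, place $X,Y,x,y,O$ as above and fill the remaining positions with $H$ in this order.
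Put the neighbors of $x$ last in $X$, the neighbors of $y$ first in $Y$, and $o$ at position $b+1$.
Then $o$ is within distance $b$ of all of $[1,N]$, and the edges at $x$ and $y$ have stretch at most $b$.
Edges of $H$ within one side have stretch at most $n=b$, and the other edges of $H$ are covered by the previous paragraph.
\end{proof}

It remains to show that {\CL} is NP-hard for modular-width at most 11.
We start from a well-known orientation problem.
We are given a graph $F$ on $[p]$ with $m$ edges, positive integer edge weights $g_e$, and integer targets $\tau_j\ge0$, all in unary, with $\sum_eg_e=\sum_j\tau_j=:\Gamma$.
Each edge must be assigned to one of its endpoints.
The \emph{load} $\Lambda_j$ is the total weight assigned to $j$, and the assignment is \emph{exact} if $\Lambda_j=\tau_j$ for all $j$.

The existence of an exact assignment is NP-hard to decide, by a reduction from \textsc{Exact Cover by 3-Sets}~\cite{GJ} with $3q$ elements and $r\ge q$ triples.
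Take a vertex of target 1 for each element, a vertex of target 3 for each triple, and a sink of target $3(r-q)$.
Join each triple to its elements with weight 1 and to the sink with weight 3.
A triple meets its target by taking either its heavy edge or its three light edges.
All other targets are then met exactly when the triples that take their heavy edge form an exact cover.

\paragraph{Construction.}
Write each edge as $e=u_ev_e$ with $u_e<v_e$.
Let $w_e=g_e(v_e-u_e)$ and $W=\sum_jj\tau_j-\sum_eg_eu_e$.
For any assignment,
\begin{equation}\label{eq:checksum}
\sum_jj\Lambda_j=\sum_jj\tau_j
\quad\Longleftrightarrow\quad
\sum_{e\text{ assigned to }v_e}w_e=W.
\end{equation}
We may thus assume that $0\le W\le\sum_ew_e$.
Set
\begin{gather*}
\theta_j=\Gamma+1+\sum_{i<j}\tau_i,\qquad \theta'_j=2\Gamma+2-\theta_j,\qquad d=m(2\Gamma+2)+2\Gamma,\\
Q=2d\Bigl(1+\sum_ew_e\Bigr),\qquad L=mQ+2dW.
\end{gather*}
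Note that $1\le\theta'_j\le\Gamma+1$.
For each edge $e$, the graph $H$ has three cliques $C_e^-$, $C_e^0$, and $C_e^+$, of sizes $Q$, $2dw_e$, and $L+1$.

A \emph{pair} $(A,B)$ from a clique $C$ to a clique $C'$ consists of sets $A\subseteq C$ and $B\subseteq C'$ and all edges between them.
Its \emph{surplus} is $|B|-|A|$.
An \emph{$(e,j)$-link} consists of two pairs: a \emph{main} pair with sizes $(\theta_j,\theta_j+g_e)$ and a \emph{padding} pair with sizes $(\theta'_j,\theta'_j)$.
Add an $(e,u_e)$-link from $C_e^-$ to $C_e^0$ and an $(e,v_e)$-link from $C_e^0$ to $C_e^+$, with all pairs vertex-disjoint.
This is possible because a link uses at most $3\Gamma+2\le d$ vertices of a clique.

Each component of $H$ splits into at most $3+5+3=11$ cliques of twins.
So $H$ has modular-width at most 11.
Theorem~\ref{thm:mw} now follows from Lemma~\ref{lem:cut} and the next two lemmas.

\begin{lemma}
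If $F$ has an exact assignment, then $H$ has a good ordering.
\end{lemma}

\begin{proof}
Let the left side consist of all $C_e^-$, and of those $C_e^0$ for which $e$ is assigned to $v_e$.
By~\eqref{eq:checksum}, it has $L$ vertices.
If $e$ is assigned to $j$, the edges of its component that cross the cut are those of the $(e,j)$-link.

List the $2m$ crossing pairs $(A_i,B_i)$, first the main pairs by decreasing $j$ and then the padding pairs.
Let $z_i$ be the surplus of pair $i$.
End the left side with $A_1,\dots,A_{2m}$ and begin the right side with $B_1,\dots,B_{2m}$.
Since $\sum_i|A_i|=m(2\Gamma+2)$, the longest edge of pair $i$ has stretch
\begin{equation}\label{eq:stretch}
\sum_{i'\ge i}|A_{i'}|+\sum_{i'\le i}|B_{i'}|-1
\ =\ d+\Bigl(|A_i|+\sum_{i'\le i}z_{i'}\Bigr)-(2\Gamma+1).
\end{equation}
For the main pair of an edge assigned to $j$, the large bracket is at most $\theta_j+\sum_{j'\ge j}\tau_{j'}=2\Gamma+1$.
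For a padding pair it is at most $(\Gamma+1)+\Gamma$.
So the ordering is good.
\end{proof}

\begin{lemma}
If $H$ has a good ordering, then $F$ has an exact assignment.
\end{lemma}

\begin{proof}
Each of the $3m$ cliques has at least $d+2$ vertices, so none of them meets both sides.
Every $C_e^+$ is too large for the left side.
Every $C_e^-$ is on the left, since otherwise the left side has at most $(m-1)Q+2d\sum_ew_e<L$ vertices.
Assign $e$ to $v_e$ if $C_e^0$ is on the left, and to $u_e$ otherwise.
The left side has exactly $L$ vertices, so both equations in~\eqref{eq:checksum} hold.

Number the crossing pairs $(A_i,B_i)$ by increasing position $r_i$ of the last vertex of $B_i$, and let $z_i$ be their surpluses.
The interval $[r_i-d,r_i]$ contains $A_{i'}$ for every $i'\ge i$, because the vertices of $A_{i'}$ are on the left and have a neighbor at position $r_{i'}\ge r_i$.
As the interval starts on the left side, it also contains $B_{i'}$ for every $i'\le i$.
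So the quantity in~\eqref{eq:stretch} is at most $d$, that is,
\[
|A_i|+\sum_{i'\le i}z_{i'}\le2\Gamma+1\qquad\text{for all }i.
\]

Fix $j\in[p]$.
If some edge is assigned to a vertex in $[j,p]$, let $i$ be the largest index of a main pair of such an edge.
Then $|A_i|\ge\theta_j$ and $\sum_{i'\le i}z_{i'}\ge\sum_{j'\ge j}\Lambda_{j'}$.
Hence
\[
\sum_{j'\ge j}\Lambda_{j'}\ \le\ 2\Gamma+1-\theta_j\ =\ \sum_{j'\ge j}\tau_{j'}.
\]
This also holds trivially if there is no such edge.
Summed over all $j$, the two sides become $\sum_jj\Lambda_j$ and $\sum_jj\tau_j$, which are equal.
So each of these inequalities is tight, and $\Lambda_j=\tau_j$ for all $j$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that {\BW} is NP-complete for bounded tree-depth and for bounded modular-width.
It is solvable in polynomial time for bounded twin cover number and for bounded vertex integrity, but an FPT algorithm would imply $\mathrm{FPT}=\mathrm{W[1]}$ in the first case and $(\star)$ in the second.
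Barring these collapses, the parameters already known to give FPT algorithms are the only ones that do so in the hierarchy of~\cite{GKKMV}.

The exact thresholds remain to be found.
We do not know the complexity on graphs of tree-depth~3, on trees of diameter 5 to 8, or on graphs of modular-width 4 to 10.

It would also be interesting to know whether ETH refutes $(\star)$.
The obstacle is that a formula with $m$ clauses takes about $m\log m$ bits to write down, so ETH directly gives only a bound of $2^{\Omega(L/\log L)}$ in the input length $L$.
By Theorem~\ref{thm:vi}, this question is the same as whether ETH excludes a non-uniform FPT algorithm for {\BW} parameterized by vertex integrity.

\end{document}
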